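# The Hilbert property for Kummer varieties with complex multiplication

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Let $V$ be a normal, geometrically integral variety over a number field $K$. Consider finitely many finite surjective morphisms $Y_\nu\to V$ of degree $>1$, with each $Y_\nu$ normal and integral. One says that $V$ has the *Hilbert property* if, for every such collection, the points of $V(K)$ which come from none of the $Y_\nu(K)$ are Zariski dense [17, Ch. 3]. For projective space this is Hilbert's irreducibility theorem. The property is birationally invariant and persists under finite extensions of $K$.

Corvaja and Zannier [6] proved that a smooth projective variety with the Hilbert property is algebraically simply connected. They conjectured the converse for varieties with dense rational points. The version in which a finite extension of $K$ is allowed forms part of the Campana–Corvaja–Zannier conjecture [5, Conj. 1.7].

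A basic test case is the Kummer variety $A/\{\pm1\}$ of an abelian variety $A$ of dimension at least two. Its smooth models are simply connected and have Kodaira dimension zero. Its rational points are potentially dense, since this is true for $A$. The Hilbert property, however, requires points from infinitely many quadratic twists of $A$ over a single field. For surfaces, the potential form of the conjecture is known through work of Demeio [8] and of Gvirtz-Chen and Mezzedimi [12]. In higher dimension, the best result known to us is the following [11].

**(1.1) Theorem** [Gvirtz-Chen and Huang]. *Let $A$ be the Jacobian of a hyperelliptic curve $y^2=f(x)$ over $K$, with $f$ of odd degree. Then $A/\{\pm1\}$ has the Hilbert property.*

The proof uses the rational curves that the hyperelliptic curve provides on the Kummer variety. Recently Xu [21] has treated the generalized Kummer varieties, which are birational to quotients by symmetric groups. His points also come from curves in $A$.

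This article treats abelian varieties with complex multiplication, in every dimension, and uses Heegner points in place of rational curves. Let $A$ have dimension $d$, and let $\mathcal O=\prod\mathcal O_i$ be the ring of integers of a product of CM fields $L_i$ of total degree $2d$. We say that $A$ has *complex multiplication by $\mathcal O$* if $\mathcal O$ is embedded as a subring of $\operatorname{End}(A_{\overline{\mathbf Q}})$. We do not assume that $A$ is simple. Every abelian variety of CM type is isogenous over $\overline{\mathbf Q}$ to one of this kind [20, §7].

**(1.2) Theorem.** *Let $A$ be an abelian variety over a number field $k$ with complex multiplication by $\mathcal O$. Let $\zeta\in\mathcal O^*$ be an element of prime power order such that $1-\zeta$ is an isogeny. Then $A/\langle\zeta\rangle$ has the Hilbert property over a finite extension of $k$.*

The condition on $1-\zeta$ is necessary, since $A/\langle\zeta\rangle$ maps onto the abelian variety $A/(1-\zeta)A$. The theorem and its proof have the following consequences.

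1. The Kummer variety of every abelian variety with complex multiplication by a maximal order has the Hilbert property over some number field. This covers all products of CM elliptic curves with maximal endomorphism rings, and a member of every CM isogeny class.

2. For every $n\ge2$, the variety $x_1^3+y_1^3=\cdots=x_n^3+y_n^3$ in $\mathbf P^{2n-1}$ has the Hilbert property over some number field. It is birational to the quotient of the $n$th power of the Fermat cubic by the diagonal action of $\mu_3$.

3. Given finitely many non-zero abelian varieties of CM type and an integer $R$, there is a number field with infinitely many quadratic characters for which the twists of all these varieties have rank at least $R$.

Thus the potential form of the conjecture holds for Kummer varieties with complex multiplication by a maximal order. We make no claim for non-maximal orders or for varieties without complex multiplication, and we do not control the field extension.

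In §2 we reduce (1.2) to the existence of suitable points on twists of $A$. The division of covers into three types, and the appeal to [5], follow [11]; see also [21, §2]. In §3 we realize the factors of $A$ many times over in the Jacobian of one Shimura curve, by twisting Hecke characters. For elliptic curves this kind of construction is due to Shimura [19]. In §4 we find a CM point which is indivisible in all these quotients at once. In §5 we derive points on twists from it, and in §6 we conclude.

The local computation in §5 is the one underlying Kolyvagin's derivative classes [14], [10, Prop. 6.2]. The relation between these derivatives and twisted traces of Heegner points appears in Darmon [7]. Congruences have been used to produce quadratic twists of positive rank by Birch [1], by Coates, Li, Tian and Zhai [3], and by Kriz and Li [15].

## 2. Twists and the Hilbert property.

Number fields are subfields of $\overline{\mathbf Q}\subset\mathbf C$. We write $\Gamma_K$ for $\operatorname{Gal}(\overline{\mathbf Q}/K)$ and $c$ for complex conjugation.

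Fix $A$ and $\zeta$ as in (1.2). Let $m$ be the order of $\zeta$, a power of the prime $p$, and put
$$G=\langle\zeta\rangle,\qquad \pi=1-\zeta,\qquad V=A/G .$$
Each component of $\zeta$ is a non-trivial root of unity of $p$-power order. Hence $\pi$ divides $p$ in $\mathcal O$, and $\pi$ lies in every maximal ideal above $p$. The decomposition of $\mathcal O$ gives $A=\prod A_i$ over $\overline{\mathbf Q}$, with $2\dim A_i=[L_i:\mathbf Q]$. For every $N\geq1$, the module $A[N]$ is free of rank one over $\mathcal O/N\mathcal O$.

In this section, $K\supseteq k$ is a number field over which the action of $\mathcal O$ is defined. A character $\chi:\Gamma_K\to G$ cuts out a field $K_\chi$ and defines a twist $A^\chi$ of $A$, with
$$A^\chi(K)=\{P\in A(\overline{\mathbf Q}) : \sigma P=\chi(\sigma)P \text{ for all }\sigma\in\Gamma_K\}.$$
This is a finitely generated $\mathcal O$-module. The quotient map $A^\chi\to V$ is defined over $K$.

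Call a finite place $\mathfrak Q$ of $\overline{\mathbf Q}$ *critical* for $\chi$ if $\mathfrak Q\nmid p$, if $A/K$ has good reduction at $\mathfrak Q$, and if $\chi$ maps the inertia group $I_{\mathfrak Q}\subset\Gamma_K$ onto $G$. At such a place, any $P\in A^\chi(K)$ has the same reduction as $\zeta P$. So there is a unique point
$$\rho_{\mathfrak Q}(P)\in A[\pi]$$
with the same reduction as $P$. The map $\rho_{\mathfrak Q}$ is $\mathcal O$-linear. If $P$ is a torsion point, then $\rho_{\mathfrak Q}(P)$ is the $p$-primary part of $P$, because reduction is injective on $A[p^\infty]$. In that case $\rho_{\mathfrak Q}(P)$ does not depend on $\mathfrak Q$.

**(2.1) Lemma.** *Let $K'/K$ be a finite Galois extension containing $K(A[p])$. Let $\mathfrak Q$ and $\mathfrak Q'$ be critical for $\chi$ and unramified in $K'/K$. Suppose that $P\in A^\chi(K)$ and $\pi P'=P$. Then some $\sigma\in\Gamma_{K'K_\chi}$ satisfies*
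$$\sigma P'-P'=\rho_{\mathfrak Q}(P)-\rho_{\mathfrak Q'}(P).$$

*Proof.* Choose $\iota\in I_{\mathfrak Q}$ and $\iota'\in I_{\mathfrak Q'}$ with $\chi(\iota)=\chi(\iota')=\zeta$. The point $\iota P'-\zeta P'$ is killed by $\pi$. At $\mathfrak Q$ it has the same reduction as $P'-\zeta P'=P$. Hence $\iota P'=\zeta P'+\rho_{\mathfrak Q}(P)$, and likewise $\iota'P'=\zeta P'+\rho_{\mathfrak Q'}(P)$. Take $\sigma=\iota'^{-1}\iota$. ∎

We shall use the following result [5, Th. 1.3].

**(2.2) Theorem** [Corvaja, Demeio, Javanpeykar, Lombardo and Zannier]. *Let $B$ be an abelian variety over $K$ and let $\Omega\subseteq B(K)$ be a Zariski dense subgroup. Let $Z_\nu\to B$ be finitely many finite, surjective, ramified morphisms, with each $Z_\nu$ normal and integral. Then some coset of a subgroup of finite index in $\Omega$ is disjoint from the images of all the $Z_\nu(K)$.*

**(2.3) Proposition.** *Suppose that for every finite Galois extension $K'/K$ there are a character $\chi:\Gamma_K\to G$ and a non-empty set $\Sigma$ of places, critical for $\chi$ and unramified in $K'/K$, such that:*

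*(a) for each $i$, the $\mathcal O_i$-module $A_i^\chi(K)$ has rank at least $4d^2$;*

*(b) for some $P_1\in A^\chi(K)$, the differences $\rho_{\mathfrak Q}(P_1)-\rho_{\mathfrak Q'}(P_1)$ with $\mathfrak Q,\mathfrak Q'\in\Sigma$ generate the group $A[\pi]$.*

*Then $V$ has the Hilbert property over $K$.*

*Proof.* Let finitely many covers $Y\to V$ of degree $>1$ be given. We may assume that each $Y$ is geometrically integral, since otherwise $Y(K)$ is empty. For each $Y$, let $Z$ be the normalization of $A$ in $K(Y)\otimes_{K(V)}K(A)$. The group $G$ acts on $Z$ with quotient $Y$, so it permutes the geometric components of $Z$ transitively.

Twisting gives morphisms $Z^\chi\to A^\chi$. Above a dense open subset of $V$ we have $Z^\chi=Y\times_VA^\chi$. It therefore suffices to find $\chi$ and a dense set of points of $A^\chi(K)$ which come from none of the $Z^\chi(K)$. Each $Z$ is of one of three types:

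(i) $Z$ is not geometrically connected;

(ii) $Z$ is geometrically connected and étale over $A$;

(iii) $Z$ is geometrically connected and ramified over $A$.

Let $N$ be the product of $p$ and the degrees of the covers. Choose a finite Galois extension $K'/K$ containing $K(A[N])$, over which all geometric components of the $Z$, and all points of the $Z$ above $0\in A$, are defined. Take $\chi$ and $\Sigma$ as in the hypothesis, and put $M=K'K_\chi$ and $\Omega=A^\chi(K)$. Fix an inertia element $\iota$ at a place of $\Sigma$ with $\chi(\iota)=\zeta$. It acts trivially on $K'$.

*Type (i).* The geometric components of $Z$ are disjoint. The element $\iota$ preserves each of them, while $\zeta$ preserves none. A point $w\in Z^\chi(K)$ would satisfy $\iota w=\zeta w$. Hence $Z^\chi(K)$ is empty.

*Type (ii).* For a prime $\ell\mid N$, put $\pi_\ell=\ell$ if $\ell\ne p$, and $\pi_p=\pi$. Division by $\pi_\ell$ attaches to each $P\in\Omega$ a Kummer homomorphism
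$$\kappa_\ell(P):\Gamma_M\to A[\pi_\ell]\cong T_\ell A/\pi_\ell T_\ell A .$$
It is $\mathcal O$-linear in $P$ and depends only on $P$ modulo $\ell\Omega$.

After a choice of origin, a cover of type (ii) becomes an isogeny $\varphi:Z\to A$ over $K'$. For some $\ell\mid N$, the lattice $\varphi(T_\ell Z)$ is a proper sublattice of $T_\ell A$. It is stable under $\zeta$, because $\zeta$ lifts to $Z$. Since $\pi_\ell$ is topologically nilpotent on $T_\ell A$, the image of this lattice in $T_\ell A/\pi_\ell T_\ell A$ is a proper subgroup. If $P$ comes from $Z^\chi(K)\subseteq Z(M)$, then $\kappa_\ell(P)$ takes its values in that subgroup. So it is enough to make $\kappa_\ell(P)$ surjective for every $\ell\mid N$.

By (b) and (2.1), $\kappa_p(P_1)$ is surjective. Suppose that $\ell\ne p$. The image of $\iota$ in $\operatorname{Gal}(M/K)\subseteq\operatorname{Gal}(K'/K)\times G$ is central. It acts on $A^\chi[\ell]$ as $\zeta^{-1}$, and $1-\zeta^{-1}$ is invertible on this module. Hence $H^1(\operatorname{Gal}(M/K),A^\chi[\ell])=0$, and $\kappa_\ell$ is injective on $\Omega/\ell\Omega$.

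For a non-zero linear form $u:A[\ell]\to\mathbf F_\ell$, let $\Omega_u$ be the group of $P\in\Omega$ with $u\circ\kappa_\ell(P)=0$. Put
$$\Omega'_u=\{P\in\Omega:\mathcal OP\subseteq\Omega_u\}.$$
Since $\mathcal O$ has rank $2d$ over $\mathbf Z$, we have $[\Omega:\Omega_u']\le[\Omega:\Omega_u]^{2d}$.

The largest $\mathcal O$-submodule of $\ker u$ lies in $\mathfrak lA[\ell]$ for some maximal ideal $\mathfrak l\mid\ell$ of $\mathcal O$. If $P\in\Omega'_u$, then $\kappa_\ell(P)$ takes values in this submodule, and so is killed by $\ell\mathfrak l^{-1}$. By injectivity, $\ell\mathfrak l^{-1}P\subseteq\ell\Omega$. The image of $P$ in the projective module $\overline\Omega=\Omega/\text{torsion}$ therefore lies in $\mathfrak l\overline\Omega$. By (a),
$$[\Omega:\Omega_u]^{2d}\ \ge\ [\overline\Omega:\mathfrak l\overline\Omega]\ \ge\ \ell^{4d^2}.$$
Thus each $\Omega_u$ has index at least $\ell^{2d}$. There are only $\ell^{2d}-1$ forms $u$, so the $\Omega_u$ do not cover $\Omega$. For $P$ outside their union, $\kappa_\ell(P)$ is surjective.

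By the Chinese Remainder Theorem, there is a $P_0\in\Omega$ such that $\kappa_\ell(P_0)$ is surjective for all $\ell\mid N$. No point of $P_0+N\Omega$ comes from a cover of type (ii).

*Type (iii).* The identity component of the Zariski closure of $N\Omega$ is an $\mathcal O$-stable abelian subvariety of $A$. By (a), its component in each $A_i$ is non-zero, so it is all of $A$. Apply (2.2) to $N\Omega$ and to the covers $Z^\chi\to A^\chi$ of type (iii), translated by $-P_0$. This gives a Zariski dense subset of $P_0+N\Omega$ which avoids these covers as well. ∎

## 3. The factors of $A$ in the Jacobian of a Shimura curve.

Choose a CM field $L$, Galois over $\mathbf Q$, which contains all the $L_i$ and whose maximal real subfield $F$ is not $\mathbf Q$. Let $\epsilon$ be the quadratic character of $L/F$. An algebraic Hecke character of $L$ gives one character $\Gamma_L\to\overline{\mathbf Q}{}_p^{\,*}$ for each embedding of its field of values in $\overline{\mathbf Q}_p$. We call these its *$p$-adic characters*.

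**(3.1) Lemma.** *For each $i$ there is an algebraic Hecke character $\psi_i$ of $L$ whose infinity type is a CM type of $L$, whose restriction to $\mathbf A_F^*$ is $\epsilon|\cdot|^{-1}$, and whose $p$-adic characters agree on an open subgroup of $\Gamma_L$ with the characters occurring in $V_pA_i\otimes\overline{\mathbf Q}_p$.*

*Proof.* Over a sufficiently large number field $k'\supseteq L$, the module $V_pA_i$ is described by an algebraic Hecke character $\alpha$ of $k'$ [18, §7]. Its infinity type is $a\mapsto\prod_{\phi\in\Psi}\phi(N_{k'/L}a)$, where $\Psi$ is the CM type of $L$ induced by the reflex type of $A_i$.

The character $\prod_{\phi\in\Psi}(\phi/|\phi|)^{-1}$ of $L_\infty^*$ agrees with $\epsilon$ on $F_\infty^*$. Since $L^*\cap\mathbf A_F^*L_\infty^*=F^*$, the two characters together define a unitary character of the closed subgroup $L^*\mathbf A_F^*L_\infty^*/L^*$ of $\mathbf A_L^*/L^*$. Extend it to the whole group and multiply by $|\cdot|_L^{-1/2}$ to obtain $\psi_i$. Then $\psi_i\circ N_{k'/L}$ has the same infinity type as $\alpha$, so their ratio has finite order. ∎

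Fix a prime number $r$ which divides neither $2p$, nor the class number of $L$, nor the number of roots of unity in $L$. By the Chebotarev Density Theorem, infinitely many primes $w$ of $F$ are inert in $L$ and satisfy $r\mid Nw+1$.

For each such $w$ there is a character $\omega_w$ of $\mathbf A_L^*/L^*\mathbf A_F^*$, of order $r$, which is ramified at $w$ and nowhere else. To see this, divide the ray class group of $L$ modulo $w$ by the image of $\mathbf A_F^*$. The cyclic group $(\mathcal O_L/w)^*/(\mathcal O_F/w)^*$, of order $Nw+1$, maps to this quotient. The cokernel is a quotient of the class group. The map $a\mapsto a/\bar a$ embeds the kernel in the reduction of the group of roots of unity of $L$. Both therefore have order prime to $r$.

Fix an integer $R\ge4d^2$. Let $\mathcal J$ be the set of pairs $j=(\lambda,\nu)$, where $\lambda$ is a maximal ideal of $\mathcal O$ above $p$ and $1\le\nu\le R$. Write $\lambda_j$ for $\lambda$, and $i(j)$ for the index of the factor of $\mathcal O$ to which $\lambda$ belongs. Choose distinct primes $w_0$ and $w_j$ $(j\in\mathcal J)$ as above, prime to $p$ and to the conductors of the $\psi_i$. Put
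$$\theta_j=\psi_{i(j)}\,\omega_{w_0}\,\omega_{w_j}.$$

Let $\Pi_j$ be the automorphic representation of $\mathrm{GL}_2(\mathbf A_F)$ induced from the unitary part of $\theta_j$. It has parallel weight two and trivial central character. It is supercuspidal at $w_0$, since conjugation inverts the restriction of $\theta_j$ to the units at $w_0$, and this restriction has order $r>2$.

Let $D$ be the quaternion algebra over $F$ which is ramified at the real places other than the given one, at $w_0$ if $[F:\mathbf Q]$ is even, and nowhere else. All the $\Pi_j$ transfer to $D$ [13]. Choose a compact open subgroup $U\subset\hat D^*$ so small that each transfer has non-zero $U$-fixed vectors, and that $D^*/F^*$ acts freely on $(\mathbf C-\mathbf R)\times\hat D^*/\hat F^*U$. Let $X$ be the Shimura curve over $F$ with
$$X(\mathbf C)=D^*\backslash(\mathbf C-\mathbf R)\times\hat D^*/\hat F^*U ,$$
and let $J=\operatorname{Pic}^0X$. Over $\overline{\mathbf Q}$, the variety $J$ is the product of the Jacobians of the components of $X$.

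We use three standard facts; see [2] and [16, §1].

- The geometric components of $X$ are permuted transitively by $\Gamma_F$. Their common field of definition $F_U$ is a compositum of quadratic extensions of $F$.
- Each $\Pi_j$ defines a non-zero quotient $B_j$ of $J$ over $F$. The module $V_pB_j\otimes\overline{\mathbf Q}_p$ is a sum of representations induced from $p$-adic characters of $\theta_j$.
- For almost all primes $q$ of $F$, the curve $X$ has good reduction. If $\Phi$ denotes the Frobenius map on points of the reduction, the Hecke correspondence $T_q$ satisfies
$$T_q=\Phi+Nq\cdot\Phi^{-1}.\tag{3.2}$$

The conjugate of $\theta_j$ under $\operatorname{Gal}(L/F)$ is its complex conjugate. So every character of $\Gamma_L$ occurring in $V_pB_j\otimes\overline{\mathbf Q}_p$ is a $p$-adic character of $\theta_j$.

Let $\gamma_j\in\Gamma_F$ be the square of an inertia element at $w_j$ on which $\omega_{w_j}$ is non-trivial. Then $\gamma_j$ fixes $\mu_p$ and every quadratic extension of $F$; in particular it fixes $F_U$. The description of $V_pB_j$ gives three further properties:

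- $\gamma_j$ acts trivially on $V_pB_{j'}$ for $j'\ne j$.
- $1+\gamma_j+\cdots+\gamma_j^{r-1}=0$ on $V_pB_j$.
- If $h\in\Gamma_F$ is non-trivial on $L$, then $h\gamma_jh^{-1}$ acts on every $V_pB_{j'}$ as $\gamma_j^{-1}$.

Fix a geometric component $X^\circ$ of $X$, with Jacobian $J^\circ$. The map $J^\circ\to B_j$ is non-zero, since the conjugates of $J^\circ$ generate $J$. Let $Q_j$ be the quotient of $J^\circ$ by the identity component of the kernel of this map. Put $Q=\prod_jQ_j$, and let $\operatorname{pr}:J^\circ\to Q$ be the natural map. These objects are defined over $F_U$.

Let $\Delta\cong(\mathbf Z/r)^{\mathcal J}$ be the group of automorphisms of $T_pQ$ generated by the $\gamma_j$. The element
$$e_j=1-\tfrac1r(1+\gamma_j+\cdots+\gamma_j^{r-1})\in\mathbf Z_p[\Delta]$$
is the projector of $T_pQ$ onto $T_pQ_j$. Note that $e_j$ lies in the augmentation ideal.

**(3.3) Proposition.** *The map $\operatorname{pr}:J^\circ[p]\to Q[p]$ is surjective. For each $j$ there is a homomorphism $f_j:Q_j\to A_{i(j)}$ over $\overline{\mathbf Q}$ such that $f_j(Q_j[p])\not\subseteq\lambda_jA[p]$.*

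*Proof.* The image of $T_pJ^\circ$ in $T_pQ$ maps onto each $T_pQ_j$, because $J^\circ\to Q_j$ has connected kernel. This image is stable under the $\gamma_j$, hence under the $e_j$. So it is all of $T_pQ$.

By (3.1), the modules $V_pQ_j\otimes\overline{\mathbf Q}_p$ and $V_pA_{i(j)}\otimes\overline{\mathbf Q}_p$ have a character in common on an open subgroup. By Faltings's theorem [9], the module $\mathcal H=\operatorname{Hom}_{\overline{\mathbf Q}}(Q_j,A_{i(j)})$ is non-zero. It is finitely generated and projective over $\mathcal O_{i(j)}$, so we may choose $f_j\in\mathcal H$ outside $\lambda_j\mathcal H$. If $f_j(Q_j[p])$ were contained in $\lambda_jA[p]$, it would be killed by $p\lambda_j^{-1}$. Then $p\lambda_j^{-1}f_j\subseteq p\mathcal H$, that is, $f_j\in\lambda_j\mathcal H$. ∎

From now on we regard $f_j$ as a homomorphism $Q\to A$ which vanishes on $Q_{j'}$ for $j'\ne j$.

## 4. An indivisible CM point.

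Let $E$ be a totally imaginary quadratic extension of $F$, embedded in $D$. A point $x=[z,b]$ of $X$ has *CM by $E$* if $z$ is fixed by $E^*$. The field $H=E(x)$ is then abelian over $E$, and $\Gamma_E$ acts through class field theory by $a[z,b]=[z,ab]$ for $a\in\hat E^*$ [16, §2]. Since $\hat F^*$ acts trivially, $H$ is Galois over $F$. It contains $F_U$.

We need the Serre–Tate canonical lifting, in the following form (see [2, §11] and [4, §3.1]). Let $v$ be a prime of $F$ outside a finite set, and fix a place of $\overline{\mathbf Q}$ above $v$. All but finitely many geometric points of the reduction of $X$ are ordinary. An ordinary point which is rational over a finite extension $\mathbf F$ of the residue field is the reduction of a CM point $x$, its canonical lift. The prime $v$ splits in the CM field of $x$, and $x$ is fixed by every element of the decomposition group which acts trivially on $\mathbf F$.

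Put $\gamma=\prod_j\gamma_j$. Choose a prime $\mathfrak n$ of $F$ at which (3.2) holds and which has $\gamma$ as a Frobenius element on $F_U(J[p])$. Then $N\mathfrak n\equiv1\pmod p$, and $T_{\mathfrak n}$ preserves each component of $X$. The correspondence
$$\eta=T_{\mathfrak n}-N\mathfrak n-1$$
therefore carries points of $X$ to points of $J$, and points of $X^\circ$ to points of $J^\circ$.

Given a CM point $x\in X^\circ$, put $y=\eta x\in J^\circ(H)$ and $\Gamma'=\Gamma_{H(J[m])}$. The group $\Gamma'$ is normal in $\Gamma_F$. Choose $y'\in J^\circ(\overline{\mathbf Q})$ with $py'=y$, and define a homomorphism
$$\kappa:\Gamma'\to Q[p],\qquad \kappa(\sigma)=\operatorname{pr}(\sigma y'-y').$$
It does not depend on $y'$. It satisfies $\kappa(\delta\sigma\delta^{-1})=\delta\kappa(\sigma)$ for $\delta\in\Gamma_H$.

**(4.1) Proposition.** *There are a CM point $x\in X^\circ$ and an element $g\in\Gamma'$ with the following properties.*

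*(a) Every element of $\Delta$ is induced by an element of $\Gamma_H$.*

*(b) The point $s=\kappa(g)+\kappa(cgc)$ of $Q[p]$ satisfies $f_j(\mathbf F_p[\Delta]\,s)\not\subseteq\lambda_jA[p]$ for every $j$.*

*Proof.* By (3.2), $\eta$ acts on $J^\circ[p]$ as $\gamma^{-1}(\gamma-1)^2$. The operator $\gamma-1$ is invertible on $Q[p]$, since $1+\gamma+\cdots+\gamma^{r-1}$ vanishes there and $r\ne p$. By (3.3), the morphism $\operatorname{pr}\circ\,\eta:X^\circ\to Q$ is therefore surjective on $H_1(\,\cdot\,,\mathbf F_p)$. Pulling back multiplication by $p$ on $Q$ gives a geometrically connected $Q[p]$-torsor $X'\to X^\circ$.

Choose $t=(t_j)\in Q[p]$ with $f_j(t_j)\notin\lambda_jA[p]$ for all $j$. Choose a prime $v\nmid p$ of $F$, inert in $L$, and a place above it. We exclude finitely many $v$, so that canonical lifts exist, $v$ is unramified in $F_U(J[m])$, and $X'$ has good, geometrically connected reduction.

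Let $\mathbf F$ be a finite field containing the residue field of $F_U(J[m])$. By Weil's estimates, the number of points of $X^\circ(\mathbf F)$ at which Frobenius acts on the fiber of $X'$ as translation by $t$ is
$$\#\mathbf F/\#Q[p]+O\big(\sqrt{\#\mathbf F}\big).$$
For $\mathbf F$ large, one of these points is ordinary. Let $x$ be its canonical lift and let $E$ be the CM field of $x$. Since $v$ splits in $E$, we have $E\ne L$. An element $g_0$ of the decomposition group which induces the Frobenius of $\mathbf F$ fixes $E$, $x$ and $J[m]$. Thus
$$g_0\in\Gamma',\qquad \kappa(g_0)=t .$$

To prove (a), choose $h\in\Gamma_E$ which is non-trivial on $L$, and put
$$\delta_j=(\gamma_jh\gamma_j^{-1}h^{-1})^{(r+1)/2}.$$
This element acts on every $V_pB_{j'}$ as $\gamma_j$ does. It lies in the commutator subgroup of $\Gamma_E$, so it fixes $H$.

To prove (b), put $t'=\kappa(cg_0c)$. We take $g=\delta g_0\delta^{-1}$, where $\delta=\prod_j\delta_j^{\nu_j}$ and the exponents $\nu_j\in\{0,1\}$ are to be chosen. The element $c\delta c$ of $\Gamma_H$ acts on $T_pQ$ as $\delta^{-1}$. Hence $s=\delta t+\delta^{-1}t'$. The $j$th component of $s$ is
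$$t_j+t'_j\quad\text{if }\nu_j=0,\qquad\qquad \gamma_jt_j+\gamma_j^{-1}t_j'\quad\text{if }\nu_j=1 .$$
The second vector minus $\gamma_j^{-1}$ times the first is $(\gamma_j-\gamma_j^{-1})t_j$. Since $r$ is odd, $\gamma_j-\gamma_j^{-1}$ is invertible on $Q_j[p]$, and its inverse is a polynomial in $\gamma_j$. So $t_j$ lies in the sum of the $\mathbf F_p[\Delta]$-modules generated by the two vectors. As $f_j(t_j)\notin\lambda_jA[p]$, at least one of these modules is not carried into $\lambda_jA[p]$ by $f_j$. Choose $\nu_j$ accordingly, for each $j$. ∎

Fix $x$, $g$ and $s$ as in (4.1). Let $K$ be a number field containing $k$ and $H$, over which the action of $\mathcal O$ and all the $f_j$ are defined. We shall prove (1.2) over this field.

## 5. Points on twists.

We first recall the norm relation for CM points (cf. [16, §4]).

**(5.1) Lemma.** *For almost all primes $q$ of $F$ which are inert in $E$, the following hold. The prime of $E$ above $q$ splits completely in $H$. The divisor $T_q(cx)$ is the sum of the $\Gamma_H$-conjugates of a point $x_q$. The field $H_q=H(x_q)$ is cyclic of degree $Nq+1$ over $H$, and is totally ramified at every prime above $q$.*

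*Proof.* Since $T_q$ is defined over $F$ and $H/F$ is Galois, it suffices to prove this with $x=[z,b]$ in place of $cx$. For almost all inert $q$ we have $U=U^qU_q$ with $U_q$ maximal, $b_q\in U_q$, and $E_q^*\subset F_q^*U_q$. In particular $E_q^*$ fixes $x$, which gives the first assertion.

The points of $T_qx$ correspond to the $Nq+1$ neighbors, in the tree of $\mathrm{PGL}_2(F_q)$, of the vertex fixed by $U_q$. These points are distinct. Indeed, an element of $E^*$ identifying two of them fixes $(z,b\hat F^*U)$, and so lies in $F^*$ by the choice of $U$.

The group $\Gamma_H$ acts on these points through $\hat E^*\cap\hat F^*bUb^{-1}$. The part of this group away from $q$ acts trivially. The part at $q$ is $E_q^*$, which acts simply transitively through the cyclic group $(\mathcal O_E/q)^*/(\mathcal O_F/q)^*$. The units at $q$ map onto this group, so $H_q/H$ is totally ramified above $q$. ∎

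Put $y^*=cy=\eta(cx)\in J(H)$. Choose $u_0\in J^\circ(\overline{\mathbf Q})$ with $mu_0=y$, and put $u=cu_0$, so that $mu=y^*$. Let $W$ be the Galois closure of $H(J[m],u)$ over $F$, and let $\tau=cg$.

By the Chebotarev Density Theorem, infinitely many primes $q$ of $F$ admit a place $\mathfrak Q\mid q$ whose Frobenius element on $W$ is $\tau$. These primes are inert in $E$. We discard finitely many of them, so that (3.2) and (5.1) hold, $q\nmid p\mathfrak n$, $q$ is unramified in $K$, and $A$ has good reduction above $q$. Call the remaining primes *admissible*.

Fix an admissible $q$ and a place $\mathfrak Q$ as above, and put $n=Nq+1$. Since $\tau$ acts as $c$ on $J[m]$, and hence on $\mu_m$, we have $m\mid n$. By (3.2), $T_q$ acts on $J[m]$ as $c-c^{-1}=0$. Therefore
$$T_q=mS\quad\text{for some }S\in\operatorname{End}_F(J).$$

Let $\sigma$ generate $\operatorname{Gal}(H_q/H)$, and put $y_q=\eta x_q\in J(H_q)$. By (5.1),
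$$\sum_{\nu=0}^{n-1}\sigma^\nu y_q=T_q\,y^* .\tag{5.2}$$
Let $\chi=\chi_q$ be the character $\Gamma_K\to\operatorname{Gal}(H_q/H)\to G$ for which $\sigma$ maps to $\zeta$. Every place above $q$ is critical for $\chi$.

Let $f:Q\to A$ be an $\mathcal O$-linear combination of the $f_j$. We also write $f$ for the map $J\to A$ which is $f\circ\operatorname{pr}$ on $J^\circ$ and zero on the other components. Put $a_\nu=(1-\zeta^{-\nu})/\pi\in\mathcal O$, and define
$$P(f)=\frac m\pi\,f(Sy^*)-\sum_{\nu=0}^{n-1}a_\nu\,f(\sigma^\nu y_q).$$
This point is $\mathcal O$-linear in $f$. By (5.2), $\pi P(f)$ is the twisted trace $\sum\zeta^{-\nu}f(\sigma^\nu y_q)$.

**(5.3) Proposition.** *The point $P(f)$ lies in $A^\chi(K)$. For every $\delta\in\Gamma_H$ we have*
$$\rho_{\delta\mathfrak Q}(P(f))=\frac p\pi\,f(\delta s).$$

*Proof.* The point $P(f)$ is rational over $KH_q$, and we may view $\sigma$ as a generator of $\operatorname{Gal}(KH_q/K)$. The $a_\nu$ depend only on $\nu$ modulo $n$, and $a_{\nu-1}-\zeta a_\nu=1$. Hence, by (5.2),
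$$\sigma P(f)-\zeta P(f)=f(mSy^*)-\sum_\nu f(\sigma^\nu y_q)=0 .$$
This is the first assertion.

Now reduce at a place above $q$, denoting reduction by a bar. By the first assertion of (5.1), $\Phi^2$ fixes the reduction of $cx$. By (3.2), every point of the divisor $T_q(cx)$ then reduces to $\Phi(\overline{cx})$. So every $\sigma^\nu y_q$ reduces to $\Phi\bar y^*$. Since $\sum a_\nu=n/\pi$ and $y^*=mu$, we get
$$\overline{P(f)}=\frac m\pi\,f\Big(S\bar y^*-\frac nm\,\Phi\bar y^*\Big)=\frac m\pi\,f\big((T_q-n\Phi)\bar u\big).$$
By (3.2), $T_q-n\Phi=-Nq\cdot\Phi^{-1}(\Phi^2-1)$. The point $(\Phi^2-1)\bar u$ is killed by $m$, and $-Nq\equiv1\pmod m$. Therefore
$$\overline{P(f)}=\frac m\pi\,f\big(\Phi^{-1}(\Phi^2\bar u-\bar u)\big).\tag{5.4}$$

At the place $\mathfrak Q$, the map $\Phi$ is induced by $\tau$ on points rational over $W$. The argument of $f$ in (5.4) is then the reduction of
$$\xi=\tau^{-1}(\tau^2u-u)\in J[m].$$
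Now $\tau^{-1}$ acts as $c$ on $J[m]$, and $c\tau^2c=g\cdot cgc$. Hence
$$\xi=(g\cdot cgc)\,u_0-u_0\in J^\circ[m].$$
Taking $y'=(m/p)u_0$ in the definition of $\kappa$, we find that
$$\operatorname{pr}\big((m/p)\,\xi\big)=\kappa(g)+\kappa(cgc)=s .$$
This proves the formula for $\delta=1$.

At the place $\delta\mathfrak Q$, the Frobenius element is $\delta\tau\delta^{-1}$. Since $\delta$ fixes $y^*$, the point $\delta^{-1}u$ differs from $u$ by an element of $J[m]$, and $\tau^2$ acts trivially on $J[m]$. So $\xi$ is replaced by
$$\delta\tau^{-1}\big(\tau^2\delta^{-1}u-\delta^{-1}u\big)=\delta\xi .$$
As $\operatorname{pr}$ is defined over $H$, the formula follows. ∎

## 6. Proof of the main theorem.

Keep the notation of §5, and let $\Sigma$ be the set of places $\delta\mathfrak Q$ with $\delta\in\Gamma_H$. Let $I$ be the augmentation ideal of $\mathbf F_p[\Delta]$. By (5.3) and (4.1)(a), the group generated by the differences $\rho_{\mathfrak Q'}(P(f))-\rho_{\mathfrak Q''}(P(f))$, for $\mathfrak Q',\mathfrak Q''\in\Sigma$, is
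$$\frac p\pi\,f(Is).\tag{6.1}$$
Multiplication by $p/\pi$ maps $A[p]$ onto $A[\pi]$, with kernel $\pi A[p]$.

By (4.1)(b), for each $j$ we may choose $s_j\in e_j\mathbf F_p[\Delta]s$ with $f_j(s_j)\notin\lambda_jA[p]$. Since $e_j$ lies in the augmentation ideal, we have $s_j\in Is$. Also $f_{j'}(s_j)=0$ for $j'\ne j$.

**(6.2) Theorem.** *Let $q$ be admissible and let $\chi=\chi_q$.*

*(a) For each $i$, the $\mathcal O_i$-module $A_i^\chi(K)$ has rank at least $R$.*

*(b) For a suitable $f$, the group (6.1) is all of $A[\pi]$.*

*Proof.* Fix $i$ and a maximal ideal $\lambda\mid p$ belonging to the factor $\mathcal O_i$. We show that the $R$ points $P(f_j)$ with $\lambda_j=\lambda$ are linearly independent over $\mathcal O_i$.

Suppose that they satisfy a non-trivial relation. Multiplying its coefficients by an element of $L_i^*$, we obtain $\beta_j\in\mathcal O_i$, not all in $\lambda$, such that $P(f)$ is a torsion point for $f=\sum\beta_jf_j$. The values $\rho_{\mathfrak Q'}(P(f))$ are then independent of $\mathfrak Q'$, so the group (6.1) is zero. In particular, for each of these $j$,
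$$\beta_jf_j(s_j)=f(s_j)\in\pi A[p]\subseteq\lambda A[p].$$
Since $f_j(s_j)$ is non-zero in $A[p]/\lambda A[p]\cong\mathcal O/\lambda$, every $\beta_j$ lies in $\lambda$. This contradiction proves (a).

For (b), write $A[p]$ as the direct sum of its $\lambda$-primary parts. Each has dimension at most $2d\le R$ over $\mathbf F_p$. We may therefore choose, for each $j$, an element $b_j$ of the $\lambda_j$-primary part, in such a way that the $b_j$ generate the group $A[p]$.

Since $f_j(s_j)\notin\lambda_jA[p]$, the $\mathcal O$-module generated by $f_j(s_j)$ contains the $\lambda_j$-primary part. So $b_j=\alpha_jf_j(s_j)$ for some $\alpha_j\in\mathcal O$. Put $f=\sum_j\alpha_jf_j$. Then $f(s_j)=b_j$ for all $j$. Hence $f(Is)=A[p]$, and the group (6.1) is $A[\pi]$. ∎

*Proof of (1.2).* The field $K$ was fixed at the end of §4, before any choice of $q$. Given a finite Galois extension $K'/K$, choose an admissible $q$ which is unramified in $K'$. Since $R\ge4d^2$, Theorem 6.2 shows that $\chi_q$ and $\Sigma$ satisfy conditions (a) and (b) of (2.3). Thus $A/\langle\zeta\rangle$ has the Hilbert property over $K$. ∎

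The first consequence listed in §1 is the case $\zeta=-1$. For the second, take $\mathcal O=\mathbf Z[\mu_3]^n$, and let $\zeta$ be a primitive cube root of unity embedded diagonally. For the third, replace the given varieties by isogenous ones with complex multiplication by maximal orders, and apply (6.2)(a) to their product with $\zeta=-1$. The integer $R$ of §3 may be taken as large as we please. There are infinitely many distinct characters $\chi_q$, because $\chi_q$ is ramified above $q$.
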